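\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The degree needed to draw a closed plane curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every generic closed plane curve with $N$ crossings is isotopic to a trigonometric curve of degree $O(N)$, which is the optimal order. Without negative frequencies, the required degree can be exponential in $N$. We also show that trigonometric curves of degree $n$ have $n^{8n}e^{O(n)}$ isotopy types, and that real rational plane curves of degree $d$ have $d^{6d+o(d)}$.
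\end{abstract}

\maketitle

\section{Introduction}

For integers $m<n$, let $\mathcal P_{m,n}$ consist of the Laurent polynomials
\[
p(z)=\sum_{k=m}^n a_kz^k,\qquad a_k\in\mathbb C,\quad a_ma_n\ne0 .
\]
The restriction of $p$ to the unit circle $\mathbb T$ is a \emph{trigonometric curve} of degree $\max(|m|,|n|)$. A closed $C^1$ curve is \emph{normal} if it is immersed and its only self-intersections are transversal double points, called crossings. Two normal curves are \emph{isotopic} if an orientation-preserving homeomorphism of the plane carries one onto the other, respecting the direction of travel.

A normal trigonometric curve of degree $n$ has at most $(n-1)(2n-1)$ crossings. Kalmykov and Kovalev \cite[Theorem 1.1]{KK}, following Quine \cite{Quine} and Ishikawa \cite{Ishikawa}, found the sharp bound for each $\mathcal P_{m,n}$. Such bounds are a first step in the problem, raised in \cite{Ishikawa}, of deciding which isotopy types occur in a given degree. Every type occurs in some degree, as one sees by truncating a Fourier series, but that argument does not say which. Our main result answers this up to a constant factor in the worst case.

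\begin{theorem}\label{thm-linear}
There is an absolute constant $C$ such that every normal curve with $N\ge1$ crossings is isotopic to a trigonometric curve of degree at most $CN$. For each $N$, some curve with $N$ crossings requires degree at least $N+1$.
\end{theorem}

The closest earlier result is due to Santos \cite{Santos}, who realized every such curve by an \emph{implicit} equation of degree $2N+2$. His construction does not provide a parameterization. We know of no previous linear bound for parameterized curves, even when arbitrary rational functions are allowed. The difficulty is that a curve of degree $CN$ has room for a quadratic number of crossings, and all but $N$ of them must be prevented.

The situation is very different for algebraic polynomials, the case studied by Quine. Call an isotopy type \emph{polynomial} if it contains $p_{|\mathbb T}$ for some $p\in\mathbb C[z]$. These are the types that bound holomorphic disks, and Titus \cite{Titus} characterized them combinatorially. Let $A(N)$ be the least $n$ such that algebraic polynomials of degree at most $n$ realize all polynomial types with at most $N$ crossings.

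\begin{theorem}\label{thm-exp}
There are absolute constants $c,C>0$ such that $c\,e^{\pi N/4}\le A(N)\le e^{CN}$ for all $N\ge1$.
\end{theorem}

We next determine the size of the classification in a given degree. The bound on crossings, combined with the enumeration of planar maps, gives only $e^{O(n^2)}$ types.

\begin{theorem}\label{thm-count}
There is an absolute constant $C$ such that, for $-n\le m<n$, the number of isotopy types of normal curves in $\mathcal P_{m,n}$ lies between
\[
C^{-n}\,n^{4(n-m)}\quad\text{and}\quad C^{n}\,n^{4(n-m)} .
\]
The same holds for the number of connected components of the set of normal curves in $\mathcal P_{m,n}$.
\end{theorem}

Thus there are $n^{8n}e^{O(n)}$ types in trigonometric degree $n$, and $n^{4n}e^{O(n)}$ in Quine's setting. The method also applies to Hilbert's sixteenth problem for rational curves, which Itenberg, Mikhalkin and Rau \cite{IMR} solved in degree $5$. In Section~\ref{sec-rational} we show (Theorem~\ref{thm-rational}) that nodal real rational curves of degree $d$ in $\mathbb{RP}^2$ have $d^{6d+o(d)}$ isotopy types. For nonsingular curves of degree $d$, Kharlamov and Orevkov \cite{KO} showed that the logarithm of the number of types has order $d^2$.

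\section{Preliminaries}

The letters $c,C$ denote positive absolute constants that may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$. We write $\mathbb D$ for the unit disk and $D(a,r)$ for the disk of center $a$ and radius $r$.

The isotopy type is constant along any $C^1$-continuous path of normal curves. The rotation number is an isotopy invariant, by Whitney's formula \cite{Whitney}.

\begin{lemma}\label{lem-KK} \cite[Theorems 1.1 and 5.5, Proposition 5.6]{KK}
Let $-n\le m<n$. Normal curves are open and dense in $\mathcal P_{m,n}$. Each has at most $2n^2$ crossings, and its rotation number lies in $[m,n]$.
\end{lemma}

Let $J_\ell$ be the Jackson operator, that is, convolution with a nonnegative even trigonometric polynomial of degree at most $\ell$ and integral $1$, chosen so that
\begin{equation}\label{eq-jackson}
\|h-J_\ell h\|_\infty\le C\|h'\|_\infty/\ell
\end{equation}
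for all $2\pi$-periodic Lipschitz functions $h$. Let $H$ be the conjugation operator, with Fourier multiplier $-i\operatorname{sgn}k$. It is bounded and antisymmetric on real $L^2(\mathbb T)$. Kolmogorov's inequality states that, for an absolute constant $C_0$,
\begin{equation}\label{eq-kolm}
\bigl|\{|Hh|>\lambda\}\bigr|\le C_0\|h\|_1/\lambda .
\end{equation}
See \cite{Zygmund} for these facts. The next lemma combines the Koebe--Andreev--Thurston theorem with the ring lemma of Rodin and Sullivan.

\begin{lemma}\label{lem-packing} \cite{RS,Stephenson}
Take a triangulation of the sphere without loops or multiple edges, and designate one face as outer. There are disks $D(v,r_v)$ in the plane, one for each vertex, which are disjoint and are tangent whenever the vertices are adjacent. The segments between adjacent centers draw the triangulation with the designated outer face. If $v$ is not on the outer face and has degree at most $12$, then $r_u\ge cr_v$ for all neighbors $u$ of $v$.
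\end{lemma}

We also need the multihomogeneous B\'ezout theorem.

\begin{lemma}\label{lem-bezout} \cite{MS}
Consider a square polynomial system whose unknowns are divided into groups of sizes $k_1,\dots,k_s$. Suppose that the $i$th equation has degree at most $d_{ij}$ in the $j$th group. Then the number of isolated complex solutions is at most the coefficient of $\prod_jX_j^{k_j}$ in $\prod_i\sum_jd_{ij}X_j$.
\end{lemma}

\section{Proof of Theorem~\ref{thm-linear}: approximation}

In the next section we draw a given curve with $O(N)$ arcs of uniformly bounded shape. The sizes of these arcs may differ by factors exponential in $N$, so uniform approximation is too crude. We need an error that is small compared with the local size. This can be achieved in linear degree if we are free to change the parameter.

\begin{proposition}\label{prop-approx}
Let $M$ be a positive integer, and let $\Gamma\colon\mathbb R/M\mathbb Z\to\mathbb C$ be a $C^2$ immersion with $|\Gamma''|\le|\Gamma'|$. For $0<\epsilon<1$ there is a trigonometric curve of degree at most $CM/\epsilon$ with a smooth increasing reparameterization $F\colon\mathbb R/M\mathbb Z\to\mathbb C$ such that
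\begin{equation}\label{eq-close}
F(j)=\Gamma(j)\quad(j\in\mathbb Z),\qquad |F'-\Gamma'|\le\epsilon|\Gamma'| .
\end{equation}
\end{proposition}

The idea is to imitate the speed $|\Gamma'|$ by a positive trigonometric polynomial. The first lemma gives a sufficient condition for this. Its proof is the standard discretization of a logarithmic potential; compare \cite{Totik}.

\begin{lemma}\label{lem-weight}
Let $B\ge1$, and let $\varphi$ be a real $2\pi$-periodic Lipschitz function with $|\varphi'|\le B$ and $|H\varphi'|\le B$ almost everywhere. There is a positive trigonometric polynomial $W$ of degree at most $5B$ such that $W\asymp e^{\varphi}$ and $|W'|\le CBW$.
\end{lemma}

\begin{proof}
Let $n=\lceil4B\rceil$ and $d\mu=(n-H\varphi')\,d\theta/2\pi$. This measure has mass $n$ and density comparable to $n$. Let $u$ be the harmonic extension of $\varphi$ to $\mathbb D$. The Fourier coefficients of $H\varphi'$ are $|k|\widehat\varphi(k)$, so
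\[
\int\log|z-e^{i\theta}|^2\,d\mu(\theta)=u(z)-u(0),\qquad z\in\mathbb D .
\]
Divide $[0,2\pi]$ into intervals $I_1,\dots,I_n$ of $\mu$-measure $1$, and let $\theta_j=\int_{I_j}\theta\,d\mu$. Each $I_j$ has length comparable to $1/n$. Consider the harmonic function
\[
E(z)=\sum_j\log|z-e^{i\theta_j}|^2-u(z)+u(0).
\]
On $I_j$, expand $\log|z-e^{i\theta}|^2$ about $\theta_j$. The linear term has integral zero, and the second derivative is at most $2|z-e^{i\theta}|^{-2}$ in modulus. Hence, for $|z|=1-1/n$,
\[
|E(z)|\le\frac{C}{n^2}\sum_j\max_{\theta\in I_j}|z-e^{i\theta}|^{-2}\le C\sum_{l\ge1}l^{-2}\le C .
\]
It follows that $|E|\le C$ and $|\nabla E|\le Cn$ on the circle of radius $r=1-2/n$. Put
\[
W(t)=e^{u(0)}\prod_j|re^{it}-e^{i\theta_j}|^2,\qquad\text{so that}\quad \log W(t)=(u+E)(re^{it}).
\]
The functions $\partial_tu$ and $r\partial_ru$ are the harmonic extensions of $\varphi'$ and $H\varphi'$, so both are bounded by $B$. Therefore $|u(re^{it})-\varphi(t)|\le B\log(1/r)\le C$ and $|(\log W)'|\le CB$.
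\end{proof}

A bound on $\varphi'$ does not imply a bound on $H\varphi'$. The second lemma obtains one by a change of parameter. The duality step in its proof is familiar from the theory of analytic capacity \cite{DO}.

\begin{lemma}\label{lem-clock}
Let $g$ be a real $M$-periodic $C^1$ function with $|g'|\le1$. There is a Lipschitz function $s_0\colon\mathbb R\to\mathbb R$ such that $s_0(t+2\pi)=s_0(t)+M$, $0\le s_0'\le M/\pi$, and
\[
\|H[(g\circ s_0)']\|_\infty\le C_0M/\pi .
\]
\end{lemma}

\begin{proof}
The set $S=\{\sigma\in L^2(\mathbb T)\colon0\le\sigma\le1,\ \int_0^{2\pi}\sigma=\pi\}$ is convex, and it is compact and metrizable in the weak topology. For $\sigma\in S$ put
\begin{gather*}
s_\sigma(t)=\frac M\pi\int_0^t\sigma,\qquad b_\sigma=g'\circ s_\sigma,\\
T(\sigma)=\{\tau\in S\colon\|H(b_\sigma\tau)\|_\infty\le C_0\}.
\end{gather*}
Each $T(\sigma)$ is convex. We claim that it is nonempty.

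Otherwise the weakly compact convex set $\{H(b_\sigma\tau)\colon\tau\in S\}$ is disjoint from the closed convex set $\{f\in L^2\colon|f|\le C_0\}$. Separating them, we find $h\in L^2$ with
\[
\int h\,H(b_\sigma\tau)>C_0\|h\|_1\qquad\text{for all }\tau\in S.
\]
By \eqref{eq-kolm}, there is a set of measure $\pi$ on which $|Hh|\le C_0\|h\|_1/\pi$. Its indicator function $\tau$ belongs to $S$, and
\[
\int h\,H(b_\sigma\tau)=-\int(Hh)\,b_\sigma\tau\le C_0\|h\|_1 .
\]
This contradiction proves the claim.

If $\sigma_k\to\sigma$ and $\tau_k\to\tau$ weakly in $S$, then $b_{\sigma_k}\to b_\sigma$ uniformly, and so $H(b_{\sigma_k}\tau_k)\to H(b_\sigma\tau)$ weakly. Thus $T$ has a closed graph. The Kakutani--Fan--Glicksberg fixed point theorem \cite{Fan} gives $\sigma\in T(\sigma)$. Take $s_0=s_\sigma$ and note that $(g\circ s_0)'=(M/\pi)b_\sigma\sigma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-approx}]
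The function $g=\log|\Gamma'|$ satisfies $|g'|\le1$. Take $s_0$ from Lemma~\ref{lem-clock}, and take $W$ from Lemma~\ref{lem-weight} with $\varphi=g\circ s_0$ and $B=CM$.

Let $s$ be obtained from $s_0$ by applying $J_M$ to its periodic part. Then $s'=J_Ms_0'$ is a trigonometric polynomial of degree at most $M$. We have $0<s'\le M/\pi$, because the kernel is positive almost everywhere. Also $|s-s_0|\le C$ by \eqref{eq-jackson}. Therefore $W(t)\asymp|\Gamma'(s(t))|$, and
\[
u(t)=\frac{\Gamma'(s(t))}{W(t)}\qquad\text{satisfies}\qquad|u|\le C,\quad|u'|\le CM.
\]
We will approximate $u$ while preserving $M$ weighted averages.

For $0\le j<M$ let $I_j=s^{-1}([j,j+1])$, and let $\nu_j$ be the probability measure on $I_j$ proportional to $Ws'\,dt$. Define $Rh=(\int h\,d\nu_j)_j\in\mathbb C^M$, where $\mathbb C^M$ has the maximum norm. Since $W$ varies by a bounded factor on $I_j$, we have $\kappa_j:=\int\sin^2(\pi s)\,d\nu_j\ge c$. For $a\in\mathbb C^M$ let $Ea$ be the function equal to $a_j\kappa_j^{-1}\sin^2(\pi s)$ on $I_j$. Then
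\[
REa=a,\qquad\|Ea\|_\infty\le C\|a\|,\qquad\|(Ea)'\|_\infty\le CM\|a\|.
\]
By \eqref{eq-jackson}, the operator $RJ_\ell E$ differs from the identity by at most $CM/\ell$. When $\ell/M$ is large enough, the equation $RJ_\ell Ea=R(u-J_\ell u)$ therefore has a solution with $\|a\|\le CM/\ell$. The trigonometric polynomial $v=J_\ell(u+Ea)$ satisfies
\[
Rv=Ru,\qquad\|v-u\|_\infty\le CM/\ell .
\]

The first relation says that $\int_{I_j}Ws'v\,dt=\Gamma(j+1)-\Gamma(j)$. In particular, the trigonometric polynomial $Ws'v$ has mean zero. Its antiderivative $f$ is then a trigonometric polynomial of degree at most $CM+\ell$. With a suitable constant of integration, $F=f\circ s^{-1}$ agrees with $\Gamma$ at the integers. Finally,
\[
|F'-\Gamma'|\circ s=W|v-u|\le\frac{CM}{\ell}\,|\Gamma'|\circ s,
\]
so it suffices to take $\ell=\lceil CM/\epsilon\rceil$.
\end{proof}

\section{Proof of Theorem~\ref{thm-linear}: a stable drawing}

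\begin{proposition}\label{prop-model}
There is an absolute constant $\epsilon>0$ with the following property. Every normal curve with $N\ge1$ crossings is isotopic to a smooth normal curve $\Gamma\colon\mathbb R/M\mathbb Z\to\mathbb C$ such that $M\le CN$, $|\Gamma''|\le|\Gamma'|$, and every $C^1$ curve $F$ satisfying \eqref{eq-close} is normal and isotopic to $\Gamma$.
\end{proposition}

\begin{proof}
\textbf{A polygon.} The given curve is a connected plane graph with $N$ vertices and $2N$ edges. Dividing each edge into three yields a simple graph $G$ with $6N$ edges.

In each face of $G$ on the sphere, with boundary walk $v_1\dots v_k$, draw a new cycle $w_1\dots w_k$ and join $w_i$ to $v_i$ and $v_{i+1}$. Triangulate the inside of the new cycle by a zigzag, which adds at most two diagonals at each vertex. In the unbounded face, arrange that $\infty$ lies inside a zigzag triangle. Surround $\infty$ by a smaller triangle, joined to that one by six edges as in an octahedron, and make it the outer face. This triangulation is simple, its degrees are at most $12$, and no vertex of $G$ is adjacent to an outer vertex.

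Redraw the triangulation by Lemma~\ref{lem-packing}, preserving orientation. In every triangle that has a vertex on $G$, the three radii are comparable, so the angles are at least $c$. Hence an edge $e$ of $G$ with an endpoint $v$ has length $|e|\asymp r_v$, and the triangles at the two ends of $e$ cover its $c|e|$-neighborhood.

Define an \emph{arm} at $v$ to be the two thirds of such an edge nearest to $v$. We obtain the following separation property.
\begin{enumerate}[(S)]
\item If points on edges $e,e'$ of $G$ do not lie on arms at a common vertex, their distance is at least $c(|e|+|e'|)$.
\end{enumerate}
For disjoint edges this follows from the covering property, for adjacent edges it follows from the angle bound, and for $e=e'$ it is obvious.

\textbf{Smoothing.} Suppose that the edges of $G$ leave $v$ at angles $\theta_1<\dots<\theta_k<\theta_1+2\pi$, where $k=2$ or $4$. Fix a smooth function $0\le\chi\le1$ that equals $0$ on $[0,1/3]$ and $1$ on $[2/3,\infty)$. Replace the arms at $v$ by the arcs
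\begin{gather*}
\Gamma_l(r)=v+re^{i\theta_l(r)},\\
\theta_l(r)=\chi\Bigl(\frac r{\delta r_v}\Bigr)\theta_l+\Bigl(1-\chi\Bigl(\frac r{\delta r_v}\Bigr)\Bigr)\Bigl(\theta_1+\frac{2\pi(l-1)}k\Bigr).
\end{gather*}
The change takes place in $D(v,\delta r_v)$. We fix an absolute constant $\delta>0$ so small that (S) persists.

The gaps between the angles $\theta_l(r)$ are at least $c$, and $|\Gamma_l'|\le C$. For $l\ne l'$, the distance $|\Gamma_l(r)-\Gamma_{l'}(r')|$ is thus at least $c(r+r')-C|r-r'|$. It is also at least $|r-r'|$, for any $l,l'$. Hence
\begin{equation}\label{eq-arms}
\begin{aligned}
|\Gamma_l(r)-\Gamma_l(r')|&\ge|r-r'|,\\
|\Gamma_l(r)-\Gamma_{l'}(r')|&\ge c(r+r')\qquad(l\ne l').
\end{aligned}
\end{equation}
In $D(v,\delta r_v/3)$ the new curve consists of one diameter or two perpendicular diameters. It is therefore smooth, normal, and isotopic to the given curve.

Parameterize each edge $e$ by an interval of integer length $K$. Let the speed equal $r_v/K$ near each endpoint $v$, and interpolate so that
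\begin{equation}\label{eq-derivs}
|\Gamma'|\asymp|e|/K,\qquad|\Gamma^{(j)}|\le C|e|/K^j\quad(2\le j\le4).
\end{equation}
For a large absolute constant $K$ we get $|\Gamma''|\le|\Gamma'|$ and $M=6KN$. The vertices are visited at integer times.

\textbf{Stability.} Let $F$ satisfy \eqref{eq-close}. Then $|F-\Gamma|\le C\epsilon|e|$ on each edge $e$. When $\epsilon$ is small, (S) shows that a self-intersection of $F$ must involve two points on arms at a common vertex.

Let $F_l(r)$ be the arc of $F$ corresponding to $\Gamma_l(r)$. The difference $F_l-\Gamma_l$ vanishes at $r=0$ and is $C\epsilon$-Lipschitz. By \eqref{eq-arms}, each $F_l$ is injective, and two different arms meet only at $r=r'=0$. So $F$ has exactly the same double points as $\Gamma$. They are transversal because those of $\Gamma$ are perpendicular. Thus $F$ is normal.

The same argument applies to $(1-\lambda)\Gamma+\lambda F$ for $0\le\lambda\le1$. Hence $F$ is isotopic to $\Gamma$.
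\end{proof}

Propositions~\ref{prop-approx} and~\ref{prop-model} give the upper bound in Theorem~\ref{thm-linear}. A counterclockwise circle with $N$ small loops on its inner side has rotation number $N+1$. By Lemma~\ref{lem-KK} it requires degree at least $N+1$. This proves Theorem~\ref{thm-linear}.

Our argument does not identify the best constant, and we leave the following open.

\begin{question}
Is every normal curve with $N$ crossings isotopic to a trigonometric curve of degree at most $N+1$?
\end{question}

\section{Images of the circle under algebraic polynomials}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm-exp}]
We may assume $k=\lfloor N/4\rfloor\ge3$. Take an arc that makes $k$ small disjoint curls in succession, and thicken it to a narrow immersed band with rounded ends. The positively oriented boundary of the band is a normal curve $\gamma$ with $4k$ crossings and rotation number $1$. Its type is polynomial: uniformize the band, and approximate the resulting holomorphic map in $C^1(\overline{\mathbb D})$.

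Suppose that $p\in\mathbb C[z]$ has degree $n$ and $p_{|\mathbb T}$ is isotopic to $\gamma$. By the argument principle, the zeros $\zeta_j$ of $p'$ lie outside $\overline{\mathbb D}$. With $z=e^{it}$, the tangent vector therefore turns at the rate
\begin{equation}\label{eq-turning}
1+\sum_{j=1}^{n-1}\re\frac z{z-\zeta_j}\le\frac{n+1}2 .
\end{equation}
Let $I,I'\subset\mathbb T$ be the arcs that correspond to the two ends of the band, including the first and the last curl respectively. The two edges of the band run through a curl in opposite directions. So each of $p(I)$ and $p(I')$ contains a simple counterclockwise loop, along which the tangent turns by more than $\pi$. By \eqref{eq-turning}, both $I$ and $I'$ have length at least $2\pi/(n+1)$.

The extremal distance in $\mathbb D$ between two arcs of given equal length is largest when they are antipodal. Using the map $\log\frac{1+z}{1-z}$ onto a strip of width $\pi$, we find that the extremal distance $\Lambda$ between $I$ and $I'$ satisfies
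\begin{equation}\label{eq-extremal}
\Lambda\le\frac2\pi\log(n+1)+C .
\end{equation}
(See \cite[Chapter 4]{Ahlfors} for the properties of extremal length used here.)

Each of the other $k-2$ curls contains a quadrilateral face $Q$ of winding number $2$, where the band overlaps itself. Since $p'\ne0$ on $\overline{\mathbb D}$, the set $p^{-1}(Q)\cap\mathbb D$ consists of two sheets. Each is mapped conformally onto $Q$, and the inverse maps extend continuously to $\overline Q$.

Each side of $Q$ is the image of an arc of $\mathbb T$, and this arc borders one of the sheets. The arcs of two adjacent sides cannot border the same sheet, since they reach the common corner at different points of $\mathbb T$. Therefore one sheet meets $\mathbb T$ along one pair of opposite sides, and the other sheet meets $\mathbb T$ along the other pair.

Opposite sides come from different edges of the band, so each sheet separates $I$ from $I'$. A path from $I$ to $I'$ must cross each sheet between its two remaining sides. For the two sheets over $Q$, these families of crossing arcs have reciprocal extremal lengths, whose sum is at least $2$. All the sheets are disjoint, so the serial rule gives $\Lambda\ge2(k-2)$. Together with \eqref{eq-extremal}, this yields $n\ge ce^{\pi k}$.
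\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm-exp}]
Let $p\in\mathbb C[z]$ be such that $p_{|\mathbb T}$ is normal with $N\ge1$ crossings. Replacing $p(z)$ by $p(rz)$ with $r$ close to $1$, we may assume that $p(\mathbb T)$ contains no critical value. Choose $z_0\in\mathbb D$ with $p(z_0)\notin p(\mathbb T)$, and let $Z$ consist of $p(z_0)$ and all critical values of $p$.

Let $h$ be an orientation-preserving homeomorphism that takes our curve to the curve $\Gamma$ of Proposition~\ref{prop-model}, scaled so that $|\Gamma'(0)|=1$. By modifying $h$ inside the faces, we can place $h(Z)$ as close as we like to vertices of the triangulation that are not on $G$.

Pull back the complex structure by the branched covering $P=h\circ p$. Let $\psi$ map $\mathbb D$, with this structure, conformally onto the standard disk, with $\psi(z_0)=0$. Then $f=P\circ\psi^{-1}$ is holomorphic in $\mathbb D$ and smooth up to the boundary. Moreover $f(e^{it(s)})=\Gamma(s)$ for an increasing diffeomorphism $t(s)$. We claim that
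\begin{equation}\label{eq-distortion}
|t''|\le Ct' .
\end{equation}

Fix $s_0$ and put $\rho=|\Gamma'(s_0)|$. By the construction of $\Gamma$, there is a disk $B\supset D(\Gamma(s_0),c\rho)$ that avoids $h(Z)$ and meets $\Gamma$ either in a single arc $\alpha$ or in two perpendicular diameters $\alpha,\beta$. Here $\alpha$ is the strand containing the parameter $s_0$. Take the branch of $P^{-1}$ on $B$ that sends $\alpha$ into $\mathbb T$. It sends no other point into $\mathbb T$. Indeed, by uniqueness of lifts it would otherwise send all of $\beta$ to the corresponding arc of $\mathbb T$, and the center of $B$ would have two images. Hence one side of $\alpha$ in $B$ is sent into $\mathbb D\setminus\{z_0\}$.

By \eqref{eq-derivs}, this side contains a Jordan domain of size comparable to $\rho$ whose boundary is uniformly $C^4$ at scale $\rho$ and includes an arc of $\alpha$ of length $c\rho$ centered at $\Gamma(s_0)$. Apply the Kellogg--Warschawski estimates \cite[Chapter 3]{Pommerenke} to this domain. We obtain a conformal map $\omega$ of the upper half of $\mathbb D$ into it such that
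\[
\omega((-1,1))\subset\alpha,\quad\omega(0)=\Gamma(s_0),\quad|\omega'(0)|\asymp\rho,\quad|\omega''(0)|\le C\rho .
\]
Write $\omega(x)=\Gamma(s(x))$ for real $x$. Then $|s'(0)|\asymp1$ and $|s''(0)|\le C$.

The function $g=\psi\circ P^{-1}\circ\omega$ is univalent, takes values in $\mathbb D\setminus\{0\}$, and equals $e^{it(s(x))}$ on $(-1,1)$. By reflection it extends to a univalent holomorphic function on $\mathbb D$. Bieberbach's inequality gives $|g''(0)/g'(0)|\le4$. Since $\re(g''/g')=s't''/t'+s''/s'$ on $(-1,1)$, the claim \eqref{eq-distortion} follows.

The mean of $t'$ is $2\pi/M$, and $M\le CN$. So \eqref{eq-distortion} and $|\Gamma''|\le|\Gamma'|$ confine $t'$ and $|\Gamma'|$ to $[e^{-CN},e^{CN}]$. The function $y(t)=f(e^{it})$ thus satisfies $|y'|+|y''|\le e^{CN}$. By \eqref{eq-jackson}, $J_ny$ is within $e^{CN}/n$ of $y$ in $C^1$. It is an algebraic polynomial in $e^{it}$, because $y$ has no negative frequencies.

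It remains to correct its values at the $M$ points $z_j=e^{it(j)}$, which are $e^{-CN}$-separated. Choose $\ell\le e^{CN}$ so that each polynomial $((1+\overline{z_j}z)/2)^\ell$ is at most $1/(2M)$ in modulus at the other points. A combination of these polynomials makes the correction and has $C^1$ norm at most $e^{CN}/n$. For $n=\lceil e^{C'N}\rceil$ with $C'$ large, the corrected polynomial satisfies \eqref{eq-close} in the parameter $s$. Proposition~\ref{prop-model} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm-count}: upper bound}

Warren's theorem \cite{Warren} bounds the number of regions cut out by many hypersurfaces of small degree. It is the basis for counting point configurations \cite{GP,Alon}, and estimates of this kind also apply to polygonal knots \cite{KR}. Our discriminant does not come as such a union, so we use the following substitute.

\begin{lemma}\label{lem-components}
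Let $\Phi(a,x)$ be a real function on $\mathbb R^k\times(\mathbb R/2\pi\mathbb Z)^3$. Suppose that it is a polynomial of degree at most $24$ in $a$, and a trigonometric polynomial of degree at most $D$ in each $x_\mu$, where $D>k$. Then
\[
\Omega=\{a\colon\Phi(a,x)>0\text{ for all }x\}
\]
has at most $C^DD^{2k}$ connected components.
\end{lemma}

\begin{proof}
Take points in finitely many distinct components of the open set $\Omega$. Let
\[
\Psi(a,x)=\Phi(a,x)-\delta(1+|a|^2)^{13}+\eta(a,x),\qquad\psi(a)=\min_x\Psi(a,x),
\]
where $\eta$ is affine in $a$ and has degree at most $D$ in each $x_\mu$. Choose first $\delta>0$ and then $\eta$ small. Then $\psi$ is positive at the chosen points, and $\{\psi\ge0\}$ is a compact subset of $\Omega$. So $\psi$ has a local maximum in each chosen component. It suffices to count local maxima for generic $\eta$.

At a local maximum $a$, the origin lies in the convex hull of the vectors $\nabla_a\Psi(a,x)$, where $x$ ranges over the minimizers. Otherwise $\psi$ would increase in some direction. By Carath\'eodory's theorem there are distinct points $x^1,\dots,x^q$ with $q\le k+1$, positive numbers $\lambda_i$ with sum $1$, and $v\in\mathbb R$ such that
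\begin{equation}\label{eq-system}
\Psi(a,x^i)=v,\qquad\nabla_x\Psi(a,x^i)=0,\qquad\sum_i\lambda_i\nabla_a\Psi(a,x^i)=0 .
\end{equation}
After eliminating $\lambda_q$, this is a system of $4q+k$ equations in as many unknowns.

Trigonometric polynomials of degree at most $q$ in each variable can interpolate arbitrary values and gradients at $q$ distinct points. To see this, multiply $\prod_{j\ne i}\sum_\mu(1-\cos(x_\mu-x^j_\mu))$ by $1$ or by $\sin(x_\mu-x^i_\mu)$. Consequently, varying $\eta$ changes all the left sides in \eqref{eq-system} independently. By Sard's theorem, for generic $\eta$ all real solutions with distinct $x^i$ are nondegenerate. They are then isolated as complex solutions.

Put $z^i_\mu=\exp(\sqrt{-1}\,x^i_\mu)$ and clear denominators. Apply Lemma~\ref{lem-bezout} to the groups $(a,v),\lambda,z^1,\dots,z^q$, in which the degrees are at most $26,1,6D,\dots,6D$. The number of solutions is at most $26^{k+1}(6D)^{3q}$ times the coefficient of $X^{k+1}Y^{q-1}\prod_iZ_i^3$ in
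\[
(X+Y+Z_1+\dots+Z_q)^k\prod_i(X+Z_i)^4 .
\]
Setting $X=Z_i=1$, we bound this coefficient by $2^k(q+1)^{k+1-q}16^q$. Since $q+1\le2D$, there are at most $C^DD^{k+1+2q}$ solutions.

Permuting the indices $i$ gives $q!$ different solutions with the same $a$, and $q!\ge D^qe^{-D}$. The number of local maxima is therefore at most
\[
\sum_{q=1}^{k+1}C^DD^{k+1+q}\le C^DD^{2k+3}.
\]
The factor $D^3$ is absorbed by increasing $C$.
\end{proof}

Let $a\in\mathbb R^k$, $k=2(n-m+1)$, list the real and imaginary parts of $a_m,\dots,a_n$. With $z_\mu=e^{ix_\mu}$, and brackets denoting divided differences, put
\[
\Phi=\bigl|p[z_1,z_2]\bigr|^2+\bigl|p[z_1,z_2,z_3]\bigr|^2\Bigl(\im\bigl(z_1p'(z_1)\overline{z_2p'(z_2)}\bigr)\Bigr)^2 .
\]
A zero of $p'$ on $\mathbb T$, a self-tangency, or a triple point produces a zero of $\Phi$.

Conversely, suppose that $p_{|\mathbb T}$ is normal and $\Phi=0$. Then $z_1\ne z_2$ form a transversal crossing, and so $p[z_1,z_2,z_3]=0$. This means that $p-p(z_1)$ vanishes at $z_1,z_2,z_3$, counted with multiplicity, which contradicts normality.

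Thus $\Omega$ is exactly the set of normal curves. Lemma~\ref{lem-components} applies with $D=Cn$ and gives at most $C^nn^{4(n-m)}$ components. Removing the subspaces $a_m=0$ and $a_n=0$, which have real codimension two, does not change this number. The isotopy type is constant on each component, so both upper bounds in Theorem~\ref{thm-count} follow.

\section{Proof of Theorem~\ref{thm-count}: sharpness}\label{sec-sharp}

Consider real polynomials $y_1,\dots,y_q$ whose graphs over $[1,2]$ meet only in transversal double points, none of which lies over an endpoint. Their \emph{pattern} consists of the order of the numbers $y_i(1)$ and, for each $i$, the sequence of graphs that the $i$th graph meets from left to right. The pattern determines whether any given graph passes above or below any given crossing of two others.

The next lemma adapts the counting argument of Goodman and Pollack \cite{GP}.

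\begin{lemma}\label{lem-patterns}
For large $q$, families of $q$ polynomials of degree at most $1$ have at least $q^{4q}e^{-Cq}$ patterns. Families of $q$ polynomials of degree at most $2$ have at least $q^{6q}e^{-Cq\log\log q}$ patterns.
\end{lemma}

\begin{proof}
Take $j$ lines with algebraically independent coefficients, and let $\kappa=2$ or $3$. We claim that the graphs of polynomials of degree less than $\kappa$ split the crossings of these lines, into those above and those below, in at least $\binom j{2\kappa}$ ways.

Each crossing defines a hyperplane in the space $\mathbb R^\kappa$ of such polynomials. The splittings correspond to the regions of this arrangement. Given $2\kappa$ of the lines, pair them up and interpolate the resulting $\kappa$ crossings. This gives a vertex of the arrangement. It depends nontrivially on each of the $2\kappa$ lines and on no other line, so by algebraic independence different sets of lines give different vertices. An arrangement has at least as many regions as vertices, because every vertex is the lowest point of some region for a generic linear functional. The claim follows.

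For the first assertion, add lines one at a time. After each step, rescale $x$ so that all crossings lie over $(1,2)$, and perturb to restore algebraic independence. This gives at least $\prod_{j=4}^{q-1}\binom j4\ge q^{4q}e^{-Cq}$ patterns.

For the second assertion, fix $j=\lceil q/\log q\rceil$ lines with all crossings over $(1,2)$. Then choose a splitting independently for each of $q-j$ generic quadratic polynomials. This gives at least $\binom j6^{q-j}$ patterns.
\end{proof}

We say that a normal curve \emph{displays} a pattern if there is an embedded rectangle with the following properties. Its left and right sides are arcs of the curve. The rest of the curve in the rectangle consists of $q$ graphs with the given pattern, numbered in the order in which the curve visits them after the left side.

Isotopic curves display the same patterns. A displayed pattern can be read off once we know the four edges of the curve that contain the corners of the rectangle, together with a bounded number of choices of direction. Therefore
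\begin{equation}\label{eq-display}
\text{a curve with $N$ crossings displays at most $CN^4$ patterns.}
\end{equation}

To make a curve display the pattern of $y_1,\dots,y_q$, we \emph{augment} the family by the lines $y_0=\Lambda(x-1)$ and $y_{q+1}=\Lambda(x-2)$, with $\Lambda$ large. Suppose that, in some coordinate rectangle over $[1/2,3]$, the curve consists of $q+2$ graphs that are sufficiently $C^1$-close to $y_0,\dots,y_{q+1}$ and are visited in this order. Then it displays the pattern.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm-count}]
Let $d=n-m$, $q_0=\min(d,n)$, and $q_1=d-q_0\le n$. Among the nodes $t_j=\pi j/n$, $0\le j<2n$, select $q_0$ with $j$ even and $q_1$ with $j$ odd. Assign to the selected nodes of each parity, in order, the lines $\alpha_jx+\beta_j$ of an arbitrary augmented family. If a parity has fewer than three selected nodes, assign any lines to them.

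By Hermite interpolation, there are real trigonometric polynomials $\rho_0,\rho_1$ of degree at most $d$ such that
\[
\rho_0(t_j)=0,\qquad\rho_0'(t_j)=n\alpha_j,\qquad\rho_1(t_j)=\beta_j
\]
at the $d$ selected nodes. We may add to $\rho_0$ a multiple of $\prod\sin^2((t-t_j)/2)$, where the product is over the selected nodes. In this way we make $\rho_0$ nonzero at all other nodes.

Let $\rho=\rho_0+\delta\rho_1$. As $\delta\to0$, the function
\[
x\mapsto\delta^{-1}\rho(t_j+\delta x/n),\qquad1/2\le x\le3,
\]
tends to $\alpha_jx+\beta_j$ in $C^1$ if $t_j$ is selected, and tends uniformly to $\pm\infty$ otherwise. Hence, for small $\delta$, the closed curve $t\mapsto(nt,\rho(t))$ on the cylinder $(\mathbb R/2\pi\mathbb Z)\times\mathbb R$ reproduces the two augmented families in small rectangles near $(0,0)$ and $(\pi,0)$. No other part of the curve enters these rectangles.

Write $\rho(t)=\re h(e^{it})$ with $h(z)=\sum_{k=0}^dc_kz^{-k}$, and put
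\[
p(z)=z^n(1+\epsilon h(z)).
\]
The frequencies of $p$ lie in $[m,n]$. In the coordinates $(\arg w,\epsilon^{-1}\log|w|)$, the curve $w=p(e^{it})$ tends to $(nt,\rho(t))$ in $C^1$ as $\epsilon\to0$. Fix a small $\epsilon$ and perturb $p$ using Lemma~\ref{lem-KK}. We obtain a normal curve in $\mathcal P_{m,n}$ that displays both patterns and has at most $2n^2$ crossings.

By \eqref{eq-display}, one isotopy type accounts for at most $Cn^{16}$ pairs of patterns. Lemma~\ref{lem-patterns} now gives at least
\[
q_0^{4q_0}q_1^{4q_1}e^{-Cn}\ge n^{4d}e^{-(C+8)n}
\]
types, where we used $(q/n)^q\ge e^{-n}$.
\end{proof}

\section{Real rational curves}\label{sec-rational}

Here a \emph{real rational curve of degree $d$} is the image of a map $\mathbb{CP}^1\to\mathbb{CP}^2$ that is birational onto its image and is given by a triple $f=(f_0,f_1,f_2)$ of real binary forms of degree $d$ without common zeros. A generic triple defines a \emph{nodal} curve, that is, one whose singularities are ordinary double points. The real point set of such a curve consists of a normal closed curve and finitely many isolated points. Let $I(d)$ be the number of isotopy types of these subsets of $\mathbb{RP}^2$.

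\begin{theorem}\label{thm-rational}
For all large $d$,
\[
d^{6d}e^{-Cd\log\log d}\le I(d)\le d^{6d}e^{Cd}.
\]
\end{theorem}

\begin{proof}
\textbf{Upper bound.} For $u,v\in\mathbb C^2\setminus\{0\}$, the vector
\[
L(u,v)=\frac{f(u)\times f(v)}{\det(u,v)}
\]
is a polynomial in $u,v$. The vector $L(u,u)$ represents the tangent line at $u$. It vanishes exactly when $f(u)=0$ or the map is not immersed at $u$.

We also need a nonnegative function $R(u,v,w)$ that vanishes exactly when $f_0,f_1,f_2$ span at most one dimension modulo the cubic with zeros $u,v,w$. In an affine chart containing the three points, this says that the matrix with rows $f[u]$, $f[u,v]$, $f[u,v,w]$ has rank at most $1$. Multiply its $2\times2$ minors by powers, of order $O(d)$, of the denominators of the three affine coordinates. We can do this so that the minors become polynomials which vanish whenever a point leaves the chart. Let $R$ be the sum of their squared moduli over four charts with different points at infinity. At least one of these charts contains all three points, so $R$ has the required property.

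Put
\[
\Phi_0(u,v,w)=|L(u,v)|^2+R(u,v,w)\,|L(u,u)\times L(v,v)|^2 .
\]
For a nodal curve, $\Phi_0$ never vanishes. With $e_\mu=(\cos x_\mu,\sin x_\mu)$ and $u=(\cos x_1,e^{ix_2}\sin x_1)$, define
\[
\Phi=\Phi_0(e_1,e_2,e_3)\,\Phi_0(u,\bar u,e_3).
\]
This has degree at most $24$ in the $3d+3$ coefficients of $f$, and degree $O(d)$ in $x$. By Lemma~\ref{lem-components}, the corresponding set $\Omega$ has at most $d^{6d}e^{Cd}$ components.

Let $f\in\Omega$. Positivity of the first factor shows that $f$ maps $\mathbb{RP}^1$ to a normal curve. Positivity of the second shows that the forms have no common zero. It also shows that whenever a nonreal point is mapped into $\mathbb{RP}^2$, its image is off the normal curve and its tangent line is nonreal. The map is therefore transversal to $\mathbb{RP}^2$ at that point.

Along a path in $\Omega$, such points cannot approach $\mathbb{RP}^1$, where $L(u,u)\ne0$. So they move continuously, and their number over each face of the normal curve is constant. For a nodal curve, their conjugate pairs correspond bijectively to the isolated real points. Hence nodal curves in the same component of $\Omega$ have isotopic real point sets.

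\textbf{Lower bound.} Let $G=\lfloor\log d\rfloor$ and $q=\lfloor d/(G+1)\rfloor$. Let $T$ be the Chebyshev polynomial of the first kind of degree $d-Gq\ge q$. Fix $G$ distinct values $\xi\in(-1,1)$, and select $q$ solutions of $T=\xi$ for each of them. This gives $Gq$ distinct real points $\tau_j$, at which $T'\ne0$.

To the points belonging to each $\xi$ assign, in order, an arbitrary augmented family of polynomials $\alpha_jx^2+\beta_jx+\gamma_j$. We may assume that all $\gamma_j\ne0$. Put $\lambda_j=1/T'(\tau_j)$ and $t_j=\tau_j+\epsilon\lambda_j\beta_j$, and consider the curve
\[
X(t)=\epsilon\sum_j\frac{\lambda_j\gamma_j}{t-t_j},\qquad Y(t)=T(t)+\epsilon^2\sum_j\frac{\lambda_j\alpha_j\gamma_j}{t-t_j}.
\]
It is given by forms of degree $d$ without common zeros.

For small $\epsilon$, the condition $1/2\le X\le3$ holds on exactly one short interval near each $t_j$. On that interval, the substitution $t=t_j+\epsilon\lambda_j\gamma_j/x$ gives
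\[
X=x+O(\epsilon),\qquad\frac{X\,(Y-T(\tau_j))}\epsilon=\alpha_jx^2+\beta_jx+\gamma_j+O(\epsilon),
\]
with errors measured in $C^1$. In the coordinates $(X,X(Y-\xi)/\epsilon)$, the curve therefore reproduces the family assigned to $\xi$. A small perturbation makes it nodal, and it then displays all $G$ patterns.

The curve has fewer than $d^2$ crossings. By \eqref{eq-display}, one isotopy type accounts for at most $(Cd^8)^G$ tuples of patterns. Lemma~\ref{lem-patterns} now gives
\[
\log I(d)\ge G\,(6q\log q-Cq\log\log q-C\log d)\ge6d\log d-C'd\log\log d .\qedhere
\]
\end{proof}

\end{document}
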